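\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\xmin}{x_{\min}}
\newcommand{\xmax}{x_{\max}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\tmax}{\theta_{\max}}

\begin{document}

\title{Self-regularization of the Nonparametric Maximum Likelihood Estimator via Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskiy and Wu \cite{PW20} showed that the nonparametric maximum likelihood estimator (NPMLE) of a Gaussian location mixture has $O(\log n)$ atoms with high probability when the mixing distribution is subgaussian. They bounded the number of atoms by a multiple of the squared range $R^2$ of the sample, by counting the zeros of a holomorphic function in a disk.

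We give a proof that takes a few lines of calculus. The atoms are zeros of an exponential polynomial whose derivatives of order greater than $R^2$ are positive, term by term, on a half-line containing the data. Rolle's theorem then shows that there are at most $1+R^2/2$ atoms. A variant of the argument recovers both theorems of \cite{PW20} on general exponential families and identifies the best universal constant in the Gaussian bound.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{nonparametric maximum likelihood estimator} (NPMLE) of Kiefer and Wolfowitz \cite{KW56} fits a mixture model with no limit on the number of components and no penalty for using many. The fitted model is nevertheless small for typical data. The purpose of this paper is to give an elementary explanation of this fact.

Let $\{p_\theta:\theta\in\Theta\}$, $\Theta\subset\reals$, be a family of densities on the real line, and write $p_\pi=\int p_\theta\,\pi(d\theta)$. For observations $x_1,\ldots,x_n$, an NPMLE is any
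\begin{equation}
\hpi\in\arg\max_{\pi}\ \ell(\pi),\qquad \ell(\pi)\triangleq\frac1n\sum_{i=1}^n\log p_\pi(x_i),
\label{eq:npmle}
\end{equation}
where $\pi$ ranges over the probability measures on $\Theta$. Our main example is the Gaussian location model, in which $\Theta=\reals$ and $p_\theta(x)=\varphi(x-\theta)$, with $\varphi$ the standard normal density.

The classical theory, begun by Simar \cite{Sim76} and Jewell \cite{Jew82} and developed in general by Lindsay \cite{Lin83a,Lin83b}, shows that in this model $\hpi$ exists, is unique, and has at most $n$ atoms. Polyanskiy and Wu \cite[Theorem 1]{PW20} discovered that the number of atoms is also controlled by the range of the data, and hence is logarithmic in $n$ for subgaussian samples. They named this phenomenon \emph{self-regularization}. We prove their theorem in the following explicit form.

\begin{theorem}[Gaussian mixture model]
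\label{thm:gaussian}
In the Gaussian location model, put $R=\max_i x_i-\min_i x_i$. Then
\begin{equation}
|\supp(\hpi)|\le 1+\frac{R^2}{2}.
\label{eq:det}
\end{equation}
If $x_1,\ldots,x_n$ are i.i.d.\ with law $\pi*N(0,1)$, where $\int e^{t\theta}\pi(d\theta)\le e^{st^2/2}$ for all $t\in\reals$, then for every $\tau>0$, with probability at least $1-n^{-\tau}$,
\begin{equation}
|\supp(\hpi)|\le 1+2(s+1)(\tau+2)\log n.
\label{eq:prob}
\end{equation}
\end{theorem}

\begin{remark}[The additive constant]
In \cite{PW20} the two bounds are written as $C_0R^2$ and $C(s,\tau)\log n$. The support is never empty, so these forms implicitly exclude very small $R$ and $n=1$; compare the restatement in \cite{PS25}. Theorem~\ref{thm:gaussian} covers all remaining cases. Indeed, $N\le 2(N-1)$ for $N\ge2$, so \eqref{eq:det} gives $|\supp(\hpi)|\le\max\{1,R^2\}$, and in \eqref{eq:prob} we have $1\le2\log n$ for $n\ge2$.
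\end{remark}

\begin{remark}[Comparison with earlier proofs]
Like \cite{PW20}, we reduce the problem to counting the critical points of a Gaussian mixture centered at the data. The earlier proofs of an $O(R^2)$ count that we know of all use complex analysis: \cite{PW20} factors out a Blaschke product, and the independent work of Dytso, Yagli, Poor and Shamai \cite{DYPS20} applies a consequence of Jensen's formula due to Tijdeman \cite{Tij71}. Later work either quotes this count \cite{PS25} or extends the Jensen approach to several variables \cite{HSW26}.

That approach can be written compactly in the Gaussian case, but it always has three ingredients: an upper bound on a complex circle, a lower bound at an interior point, and a theorem converting their ratio into a number of zeros. The proof below needs none of them. It never estimates the size of a function, and only reads off the sign of one derivative.
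\end{remark}

The idea is the following. Shift the data into $[0,R]$. The critical points in question are the zeros of a positive combination of the functions $(\theta-x_i)e^{\theta x_i}$, and none of them is negative. For $0<x\le R$,
\[
\frac{d}{d\theta}\Big[(\theta-c)e^{\theta x}\Big]=x\Big(\theta-c+\frac1x\Big)e^{\theta x},
\]
so differentiation moves the root of each term to the left by at least $1/R$. After more than $R^2$ steps every root has crossed the origin, and the sum has no zeros left in $[0,\infty)$. By Rolle's theorem, each step has removed at most one.

Applying Rolle's theorem to exponential polynomials is a classical device \cite[Part V, Chapter 1]{PS76}, and it is a standard route to the bound of $n$ atoms (see, e.g., \cite[Appendix A]{Rit23}). There one differentiates in order to eliminate the terms one at a time, which takes a number of steps proportional to $n$. What we add is the observation that all terms acquire the same sign after a number of steps that does not depend on $n$.

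Sections~\ref{sec:kkt} and~\ref{sec:gaussian} contain the complete proof of Theorem~\ref{thm:gaussian}. Section~\ref{sec:exp}, which is not needed for that proof, treats general exponential families. Section~\ref{sec:discuss} discusses constants, related counting problems, and the limits of the method.

\section{Optimality condition}
\label{sec:kkt}

We begin with the standard first-order condition \cite{Lin83a}. In every model below, $\theta\mapsto p_\theta(x_i)$ is positive, bounded and continuous. Define
\[
D(\theta)\triangleq\frac1n\sum_{i=1}^n\frac{p_\theta(x_i)}{p_{\hpi}(x_i)}.
\]
The derivative of $\epsilon\mapsto\ell((1-\epsilon)\hpi+\epsilon\delta_\theta)$ at $\epsilon=0$ equals $D(\theta)-1$, and it is nonpositive because $\hpi$ is a maximizer. Since $D$ is continuous and $\int D\,d\hpi=1$, it follows that
\begin{equation}
D\le1\ \text{ on }\Theta,\qquad D=1\ \text{ on }\supp(\hpi).
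\label{eq:kkt}
\end{equation}
Our upper bounds use no other property of $\hpi$, not even discreteness or uniqueness.

\section{Gaussian mixtures}
\label{sec:gaussian}

\begin{lemma}
\label{lmm:crit}
For any $c_1,\ldots,c_n>0$, the function $F(\theta)=\sum_{i=1}^n c_i\varphi(\theta-x_i)$ has at most $1+R^2$ critical points.
\end{lemma}

\begin{proof}
After a translation, $\min_i x_i=0$ and $\max_i x_i=R$. With $w_i=c_i\varphi(x_i)>0$ we have $F'(\theta)=-e^{-\theta^2/2}G(\theta)$, where
\[
G(\theta)=\sum_{i=1}^n w_i(\theta-x_i)e^{\theta x_i}.
\]
For $\theta<0$ every term is negative, so all zeros of $G$ lie in $[0,\infty)$. Let $m=\lfloor R^2\rfloor+1$. Since $m>x_i^2$ for every $i$, we have (with $0^0=1$)
\begin{equation}
G^{(m)}(\theta)=\sum_{i=1}^n w_i\,x_i^{m-1}\big(m-x_i^2+\theta x_i\big)e^{\theta x_i}>0\qquad\text{for all }\theta\ge0.
\label{eq:key}
\end{equation}
By Rolle's theorem, $G$ has at most $m$ zeros in $[0,\infty)$.
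\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
By \eqref{eq:kkt}, any $N$ points of $\supp(\hpi)$ are global maximizers of $D$, and there is a further critical point between each consecutive pair. Lemma~\ref{lmm:crit} with $F=D$ gives $2N-1\le1+R^2$, which proves \eqref{eq:det}.

For the random sample, $\E e^{t(x_i-x_j)}\le e^{(s+1)t^2}$ whenever $i\ne j$. The Chernoff bound and a union bound over pairs give $\PP[R>u]\le n^2e^{-u^2/(4(s+1))}$ for $u\ge0$. Taking $u^2=4(s+1)(\tau+2)\log n$ and using \eqref{eq:det} proves \eqref{eq:prob}.
\end{proof}

\section{Exponential families}
\label{sec:exp}

In \cite{PW20} the Gaussian theorem is deduced from a deterministic bound for exponential families, which also yields an $O(\log n)$ bound beyond the Gaussian case. We show that these two results follow from Rolle's theorem as well.

Let $p_0$ be the density of a nondegenerate distribution whose moment generating function $L$ is finite on an open interval $\Theta\ni0$. Put $\kappa=\log L$ and $p_\theta(x)=e^{\theta x-\kappa(\theta)}p_0(x)$, and let $\E_\theta$, $\PP_\theta$ refer to $X\sim p_\theta$. Differentiating under the integral sign gives $L^{(j)}(\theta)=L(\theta)\E_\theta X^j$. In particular, $\mu(\theta)\triangleq\kappa'(\theta)=\E_\theta X$ is strictly increasing, because its derivative is a variance.

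Assume that $p_0(x_i)>0$ and $x_i\in[\xmin,\xmax]$ for all $i$, where $\xmin=\mu(\tmin)$ and $\xmax=\mu(\tmax)$ for some $\tmin,\tmax\in\Theta$. Set
\[
I=[\tmin,\tmax],\qquad r=\frac{\tmax-\tmin}{2},\qquad a=\frac{\xmax-\xmin}{2}.
\]
Since $\partial_\theta p_\theta(x_i)=(x_i-\mu(\theta))p_\theta(x_i)$, each $p_\theta(x_i)$ increases strictly to the left of $I$ and decreases strictly to its right. Hence \eqref{eq:kkt} applies and gives $\supp(\hpi)\subset I$.

The following lemma says that an NPMLE with many atoms forces a moment inequality.

\begin{lemma}
\label{lmm:test}
Suppose $|\supp(\hpi)|\ge k+1$, where $k\ge1$. Let $q$ be a real polynomial of degree $2k$ with only real roots, and let $M\ge0$ satisfy $q(x_i)\le M$ for all $i$. Then $\E_\theta\, q(X)\le M$ for some $\theta\in I$.
\end{lemma}

\begin{proof}
With $w_i=p_0(x_i)/(np_{\hpi}(x_i))>0$, define
\[
f(\theta)\triangleq L(\theta)(1-D(\theta))=L(\theta)-\sum_{i=1}^n w_ie^{\theta x_i}.
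\]
By \eqref{eq:kkt}, $f$ is nonnegative on $\Theta$ and vanishes on $\supp(\hpi)$, so it has at least $2k+2$ zeros in $I$, counted with multiplicity. Write $\partial=d/d\theta$. For real $c$ we have $(\partial-c)g=e^{c\theta}\partial(e^{-c\theta}g)$, so by Rolle's theorem $\partial-c$ lowers the number of zeros in $I$ by at most one. Therefore $q(\partial)f$ vanishes at some $\theta\in I$. At this point,
\[
L(\theta)\,\E_\theta\,q(X)=\sum_{i=1}^n w_iq(x_i)e^{\theta x_i}\le M\sum_{i=1}^n w_ie^{\theta x_i}\le ML(\theta).\qedhere
\]
\end{proof}

Choosing $q$ with roots at the two ends of the data gives a deterministic bound.

\begin{theorem}
\label{thm:general}
Let $\delta>0$ satisfy $\tmax+3\delta\in\Theta$. Put $\eta=\mu(\tmax+\delta)-\xmax$ and
\[
\Lambda=\kappa(\tmax+3\delta)-\kappa(\tmax+\delta)-2\delta\xmax+\log\frac1{\delta\eta}.
\]
Then $\Lambda\ge\log(2e)$ and
\begin{equation}
|\supp(\hpi)|\le\frac32+\frac{2r+\delta}{2\delta}\,(2a\delta+\Lambda).
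\label{eq:general}
\end{equation}
\end{theorem}

\begin{remark}[Recovering Theorem 3 of \cite{PW20}]
That theorem assumes $\xmin\le\mu(0)\le\xmax$ and $[\tmin-5\delta,\tmax+5\delta]\subset\Theta$. It bounds $N=|\supp(\hpi)|$ by $B=N_1/\log\frac{2r+2\delta}{2r+\delta}$, where
\[
N_1=2\big(a+|\mu(0)|+|x_0|\big)\big(|\theta|_{\max}+2\delta\big)+\kappa_{\max}+\log\frac{|x|_{\max}+1/\delta}{\max\{\eta,\eta'\}}.
\]
Here $x_0=(\xmin+\xmax)/2$, $|\theta|_{\max}=\max\{\tmax,-\tmin\}$, $|x|_{\max}=\max\{\xmax,-\xmin\}$, $\eta'=\xmin-\mu(\tmin-\delta)$, and $\kappa_{\max}=\max\{\kappa(\tmin-3\delta),\kappa(\tmax+3\delta)\}$.

This follows from \eqref{eq:general} with the same constants. The reflection $(x,\theta)\mapsto(-x,-\theta)$ preserves $B$, so we may assume $\eta\ge\eta'$. From $\kappa(\theta)\ge\mu(0)\theta$ and $\xmax\ge\mu(0)$ we get
\[
\Lambda\le\kappa_{\max}-\mu(0)(\tmax+3\delta)+\log\frac1{\delta\eta},
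\]
and hence $2a\delta+\Lambda\le N_1$. Since $\log\frac{2r+2\delta}{2r+\delta}\le\min\{\frac{\delta}{2r+\delta},\log2\}$, we obtain both $2N-3\le B$ and $B\ge\log(2e)/\log2>2$. Thus $N\le\max\{2,2N-3\}\le B$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $Y=X-\xmax$ and $\E_*=\E_{\tmax+\delta}$. Then $\E_*Y=\eta>0$ and $\E_*e^{2\delta Y}=\delta\eta e^{\Lambda}$. The inequality $e^z\ge ez$ gives $e^\Lambda\ge2e$. In particular, \eqref{eq:general} holds if $\hpi$ is a point mass.

Suppose now that $|\supp(\hpi)|\ge k+1$ with $k\ge1$, so that $a>0$. Put $m=2k-1$ and $u=\Lambda/\delta$. It suffices to rule out
\begin{equation}
m\ge(2r+\delta)(2a+u).
\label{eq:large}
\end{equation}
Lemma~\ref{lmm:test} with $q(x)=(x-\xmax)(x-\xmin)^m$ and $M=0$ gives $\theta\in I$ such that $\E_\theta\,q(X)\le0$. After a change of measure, this reads
\begin{equation}
\E_*[Y\rho(Y)]\le0,\qquad \rho(y)\triangleq\Big(1+\frac{y}{2a}\Big)^me^{-ty},
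\label{eq:neg}
\end{equation}
where $t=\tmax+\delta-\theta\le2r+\delta$.

Under \eqref{eq:large}, we have $(\log\rho)'(y)=\frac{m}{2a+y}-t\ge0$ on $(-2a,u]$. Moreover $\rho(0)=1$, and $\rho\le0$ on $(-\infty,-2a]$ because $m$ is odd. Hence $y\rho(y)\ge y$ for all $y\le u$. For $y>u$ we have $y\rho(y)\ge0$ and $e\delta y\le e^{\delta y}\le e^{2\delta y-\Lambda}$. In both cases,
\[
y\rho(y)\ge y-\frac{e^{2\delta y-\Lambda}}{e\delta}.
\]
Taking expectations gives $\E_*[Y\rho(Y)]\ge\eta-\eta/e>0$, contradicting \eqref{eq:neg}.
\end{proof}

For symmetric families, taking $q$ to be a monomial gives a criterion with no free parameter.

\begin{coro}
\label{cor:moment}
Let $p_0$ be symmetric about zero, and let $\xmax=-\xmin=a$. If $|\supp(\hpi)|\ge k+1$ with $k\ge1$, then $\E_0X^{2k}\le a^{2k}$.
\end{coro}

\begin{proof}
Lemma~\ref{lmm:test} with $q(x)=x^{2k}$ gives a $\theta$ for which
\[
a^{2k}\ge\E_\theta X^{2k}=\frac{\E_0[X^{2k}\cosh(\theta X)]}{\E_0[\cosh(\theta X)]}\ge\E_0X^{2k}.
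\]
The last step holds because two nondecreasing functions of $|X|$ have nonnegative covariance.
\end{proof}

From this we deduce the logarithmic bound of \cite[Theorem 5]{PW20}.

\begin{theorem}
\label{thm:logn}
Let $p_0$ be symmetric about zero, with $\Theta=\reals$. Suppose that for some $2<K_0\le K_1$ and $\theta_0>0$,
\begin{equation}
K_0\kappa(\theta)\le\kappa(2\theta)\le K_1\kappa(\theta)\qquad\text{for all }|\theta|>\theta_0.
\label{eq:growth}
\end{equation}
For $b,\beta>0$ there exist $C=C(K_0,K_1,\beta)$ and $n_0=n_0(p_0,\theta_0,b)$ such that the following holds. If $n\ge n_0$ and $x_1,\ldots,x_n$ are i.i.d.\ from $p_\pi$ with $\supp(\pi)\subset[-b,b]$, then $|\supp(\hpi)|\le C\log n$ with probability at least $1-2n^{-\beta}$.
\end{theorem}

\begin{remark}[Dependence of $n_0$ on $p_0$]
This dependence is not listed in \cite{PW20}, but it cannot be avoided. The density $p_0=N(0,\sigma^2)$ satisfies \eqref{eq:growth} with $K_0=K_1=4$, and then $p_\theta=N(\sigma^2\theta,\sigma^2)$. By \eqref{eq:kkt}, $p_{\hpi}(x_i)\ge\frac1n\max_\theta p_\theta(x_i)$, so each $x_i$ is within $\sigma\sqrt{2\log n}$ of the mean of a fitted component. If $\pi$ is uniform on $[-b,b]$, $n$ is fixed and $\sigma\to\infty$, the gaps in the sample are of order $\sigma^2$. Thus $\hpi$ has $n$ atoms with probability tending to one.
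\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:logn}]
The function $\kappa$ is even and increases from $0$ to $\infty$ on $[0,\infty)$. By \eqref{eq:growth}, $\kappa(\theta)/\theta$ is unbounded, so $\mu(\reals)=\reals$. Put $\lambda=(1+\beta)\log n$, let $t>0$ solve $\kappa(t)=\lambda$, and set $a=4\lambda/t$. Take $n_0\ge4$ so large that $t>\max\{\theta_0,2b\}$.

For $|\theta|\le b$ we have $\E_\theta e^{\pm tX/2}=L(\theta\pm t/2)/L(\theta)\le e^\lambda$, and so $\PP_\theta[|X|>a]\le2e^{\lambda-ta/2}=2n^{-1-\beta}$. Hence the sample lies in $[-a,a]$ with probability at least $1-2n^{-\beta}$.

Next we bound the tail of $p_0$ from below. Let $j$ be the least integer with $(K_0/2)^j\ge16$, and put $v=2^jt$. By \eqref{eq:growth}, $\kappa(v)\ge K_0^j\lambda\ge4va$ and $\kappa(2v)\le K_1^{j+1}\lambda$. The Cauchy--Schwarz inequality gives
\[
L(v)\le e^{2va}+\sqrt{L(2v)\,\PP_0[X\ge2a]}.
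\]
Here $e^{2va}\le\sqrt{L(v)}\le L(v)-1$, because $L(v)\ge e^\lambda\ge4$. Therefore $\PP_0[X\ge2a]\ge1/L(2v)$.

If the sample lies in $[-a,a]$ and $|\supp(\hpi)|\ge k+1$, Corollary~\ref{cor:moment} now yields $a^{2k}\ge(2a)^{2k}/L(2v)$. Thus $k\log4\le K_1^{j+1}(1+\beta)\log n$, which proves the theorem.
\end{proof}

\section{Discussions}
\label{sec:discuss}

\subsection{The best universal constant}

In the Gaussian model, Corollary~\ref{cor:moment} sharpens \eqref{eq:det} by one atom. This is enough to determine the optimal value of the constant $C_0$ in \cite[Theorem 1]{PW20}.

\begin{coro}
In the Gaussian location model, $|\supp(\hpi)|\le\max\{1,R^2/2\}$. The factor $1/2$ cannot be replaced by a smaller constant.
\end{coro}

\begin{proof}
Center the data, so that $a=R/2$. If $|\supp(\hpi)|=k+1\ge2$, then
\[
(R^2/4)^k\ge\E_0X^{2k}=(2k-1)!!\ge\Big(\frac{k+1}{2}\Big)^k,
\]
which gives $k+1\le R^2/2$. The last inequality follows by induction: it is an equality for $k=1$, and passing from $k$ to $k+1$ multiplies its right side by $\frac{k+1}{2}(1+\frac1{k+1})^{k+1}\le\frac{3(k+1)}{2}\le2k+1$.

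For optimality, take the two observations $\pm a$ with $a>1$. The most likely point mass is $\delta_0$. If it were the NPMLE, then $D(\theta)=e^{-\theta^2/2}\cosh(a\theta)$ would exceed $1$ for small $\theta\ne0$, violating \eqref{eq:kkt}. So $\hpi$ has at least two atoms, while $R^2/2=2a^2\to2$ as $a\downarrow1$.
\end{proof}

The extremal example has $R$ close to $2$. We do not claim that $1/2$ is the right constant as $R\to\infty$.

\subsection{Modes of Gaussian mixtures}

The proof of Lemma~\ref{lmm:crit} is unchanged when the sum is replaced by an integral. Hence, for any distribution $\nu$ supported on an interval of length $R$, the density $\nu*\varphi$ has at most $1+R^2$ critical points. Consecutive critical points cannot both be local maxima, so there are at most $1+R^2/2$ modes. This reproves the quadratic bound of \cite{DYPS20}. In the other direction, Kashyap and Krishnapur \cite[proof of Proposition 1]{KK20} construct mixtures with at least $\lfloor R^2/(16\pi)\rfloor-1$ modes, so the order of differentiation in \eqref{eq:key} is optimal up to a constant factor.

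\subsection{Constrained and multivariate models}

If the Gaussian likelihood is maximized over distributions on a closed set $\Theta\subset\reals$, the support of $\hpi$ still lies in the level set $\{D=1\}$. By Lemma~\ref{lmm:crit} and Rolle's theorem, it has at most $2+R^2$ points. This reduction was used for finite $\Theta$ by Polyanskiy and Sellke \cite{PS25}.

When $\Theta$ is a fixed cube in $\reals^d$ that supports the true mixing distribution, Han, Shen and Wu \cite{HSW26} proved the stronger bound $O((\log n/\log\log n)^d)$ with high probability. Our argument does not reach their result, since it is one-dimensional and uses the randomness of the sample only through its range. It would be interesting to know whether the case $d=1$ of their theorem also has a proof by real variables.

\end{document}
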